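\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\Mbar}{\overline{M}}

\title{The Cartan cubic and the tripartite information of three qubits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
{\small\tableofcontents}

\section{Introduction}

In 2000, Higuchi and Sudbery \cite{HS} showed that a pure state of four qubits cannot be maximally entangled across all three of its divisions into two pairs, and they wrote down a state $M_4$ that appeared to come closest. The same state turned up in 2015 in a different extremal problem. For a state $\rho$ of three quantum systems $A,B,C$, the \emph{tripartite information} is
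\[
I_3(\rho)=S_A+S_B+S_C-S_{AB}-S_{BC}-S_{CA}+S_{ABC},
\]
where $S_X$ is the von Neumann entropy of the marginal on $X$. In terms of mutual information it equals $I(A:B)+I(A:C)-I(A:BC)$. It is therefore very negative when $B$ and $C$ know much about $A$ jointly but little separately. This quantity defines topological entanglement entropy \cite{KP} and is a standard measure of scrambling \cite{HQRY}.

How negative can it be? For three systems of dimension $d$, one has $I_3\geq-2\log d$ \cite{HQRY}. This value is attained when $d=3$, by the three-qutrit code of \cite{CGL}, but it is not attained when $d=2$. Rangamani and Rota \cite{RR} minimized $I_3$ numerically over the marginals of pure four-qubit states and were led to $M_4$, and Rota \cite{Rota} checked numerically that $M_4$ is a local minimum. As far as we know, the true minimum has not been determined, either in that class or among all states of three qubits.

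In this article we determine it. We prove that \emph{every state of three qubits, of any rank, satisfies}
\begin{equation}\label{eq:intro}
I_3(\rho)\;\geq\;\log 2-\tfrac32\log 3\qquad(-1.3774\ldots\text{ bits}),
\end{equation}
and that, up to local unitaries, the only minimizers are the marginals of $M_4$ and of its complex conjugate. Table~\ref{table} compares this value with those of some familiar states. Its last column lists a probability vector $p$, defined in \S\ref{sec:construction}, around which the proof is organized.

\begin{table}[ht]
\centering
\begin{tabular}{r|l|c|c|c|c|}
\cline{2-6}
& State on $ABC$ & $S_{AB},S_{BC},S_{CA}$ & $S_{ABC}$ & $I_3$ & $p$\\
\cline{2-6}
1. & marginal of the four-qubit GHZ state & $1,1,1$ & $1$ & $1$ & $(1,0,0,0)$\\
2. & marginal of two Bell pairs & $0,2,2$ & $1$ & $0$ & $(1,0,0,0)$\\
3. & three random bits with even sum & $2,2,2$ & $2$ & $-1$ & $(\frac14,\frac14,\frac14,\frac14)$\\
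4. & marginal of a four-qubit cluster state & $1,2,2$ & $1$ & $-1$ & $(\frac12,\frac12,0,0)$\\
5. & marginal of $M_4$ & each $\frac12\log_2 12$ & $1$ & $-1.377\ldots$ & $(\frac12,\frac12,0,0)$\\
\cline{2-6}
\end{tabular}
\caption{Entropies in bits. In each line $S_A=S_B=S_C=1$.}\label{table}
\end{table}

The closest earlier work concerns the conjecture of Higuchi and Sudbery that $M_4$ maximizes $S_{AB}+S_{BC}+S_{CA}$ among pure states of four qubits. Brierley and Higuchi \cite{BH} proved local maximality, and Gour and Wallach \cite{GW} studied the analogous problems for other entropies. Lewis \cite{Lewis} has recently proved the conjecture, together with R\'enyi and Tsallis versions, mixed-state bounds, and stability estimates.\footnote{Our comparison with \cite{Lewis} is based on the results announced in its abstract.} The inequality \eqref{eq:intro} implies the conjecture, since a qubit has entropy at most $\log2$, and it goes beyond it in two respects. First, it involves the actual one-party entropies, so any loss in these must be matched by a loss in the two-party entropies. Second, the system purifying $ABC$ may have any dimension. Line~3 of the table shows that all three pairs can then be maximally mixed, so the Higuchi--Sudbery bound itself fails in this generality.

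Our method is to view the three $3\times3$ matrices of two-qubit correlations as one element of the $27$-dimensional space carrying the Cartan cubic form. Squaring an operator on three qubits computes the adjoint map of this form, and this leads to a sharp bound for the sum of the three determinants (Theorem~\ref{thm:det}). The other ingredients are known. We use the spin flip of Wootters \cite{Wootters}, and the resulting separation of even and odd correlations as in \cite{HGS,WHG}. We pass from moments to entropies by Hermite interpolation, as in the work of Cohn and Kumar \cite{CK} on energy minimization.

We give two further results. The first is the least possible leakage when one qubit is shared among three parties, two of whom hold qubits. The second is that $M_4$ is optimal for every operator concave function of the two-qubit marginals at once.

\vspace{.1in}
\noindent\emph{Outline.}
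Sections \ref{sec:I} and \ref{sec:II} state the results. Section~\ref{sec:triples} attaches a triple of matrices to a state and proves the determinant bound. Section~\ref{sec:entropy} treats the tripartite information, and Section~\ref{sec:rank2} treats operator concave functions. Section~\ref{sec:E6} explains the relation with $E_6$. Two inequalities in real variables are proved in Appendix~\ref{app}.

\section{Main results I: Tripartite information and three qubits}\label{sec:I}

In this section, we recall the state $M_4$ and formulate the main theorem, whose proof is in Section~\ref{sec:entropy}.

\subsection{On the state \texorpdfstring{$M_4$}{M4}}

Let $\zeta=e^{2\pi i/3}$, and set
\[
M_4=\tfrac1{\sqrt6}\bigl(\ket{0011}+\ket{1100}+\zeta(\ket{0101}+\ket{1010})+\zeta^2(\ket{0110}+\ket{1001})\bigr).
\]
This vector and its complex conjugate $\Mbar_4$ form an orthonormal basis of the $\mathrm{SU}(2)$-invariant subspace of $(\C^2)^{\otimes4}$. Their one-qubit marginals are maximally mixed, and each of their two-qubit marginals has spectrum $(\frac12,\frac16,\frac16,\frac16)$, hence entropy $\frac12\log12$ \cite{HS}. We say that a pure state of four qubits is \emph{of type $M_4$} if it lies in the $\mathrm U(2)^4$-orbit of $M_4$ or of $\Mbar_4$.

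\subsection{The sharp lower bound}

\begin{thm}\label{thm:main}
For every state $\rho$ on $\C^2\otimes\C^2\otimes\C^2$, we have
\[
I_3(\rho)\geq\log2-\tfrac32\log3.
\]
Equality holds if and only if $\rho$ is a three-qubit marginal of a state of type $M_4$.
\end{thm}

Strong subadditivity gives $I_3\leq\log2$ (see \cite{Rota}), and line~1 of Table~\ref{table} attains this value. The range of $I_3$ on three qubits is therefore exactly $[\log2-\frac32\log3,\ \log2]$.

\subsection{Sharing a qubit among three parties}

Take a Bell pair, keep one half $R$, and encode the other half isometrically in three shares $A,B,C$. The information held by a share $X$ is $I(R:X)=S_R+S_X-S_{RX}$. It vanishes exactly when the erasure of $X$ can be corrected. With qutrit shares it can vanish for all three \cite{CGL}, while with qubit shares it cannot \cite{GBP}.

\begin{cor}\label{cor:sharing}
If $A$ and $B$ are qubits, and $C$ has any finite dimension, then
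\[
I(R:A)+I(R:B)+I(R:C)\geq\tfrac32\log\tfrac43\qquad(0.6225\ldots\text{ bits}).
\]
The encoding defined by $M_4$ attains this bound.
\end{cor}

Indeed, the state of $RABC$ is pure, so the left side equals $2S_R+I_3(\rho_{RAB})$, and $S_R=\log2$.

\section{Main results II: Universal optimality and four qubits}\label{sec:II}

In this section, we replace the entropy by a general operator concave function. A function $f$ on $(0,\infty)$ is operator concave exactly when it can be written as
\begin{equation}\label{eq:opconc}
f(x)=a_0+a_1x-a_2x^2-\int_{[0,\infty)}\frac{(x-1)^2}{x+c}\,d\mu(c),
\end{equation}
with $a_2\geq0$ and $\mu$ a positive measure for which the integral converges (see \cite{LeR}). We define $f(0)\in[-\infty,\infty)$ as the limit.

\begin{thm}\label{thm:universal}
Let $f$ be operator concave on $(0,\infty)$. Then every pure state of four qubits $A,B,C,D$ satisfies
\[
\tr f(\rho_{AB})+\tr f(\rho_{AC})+\tr f(\rho_{AD})\leq 3f(\tfrac12)+9f(\tfrac16).
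\]
Unless $f$ is a polynomial of degree at most two, equality holds exactly for the states of type $M_4$.
\end{thm}

For the von Neumann and Tsallis entropies we claim no novelty; see \cite{GW,Lewis}. Other choices of $f$ include $-1/(x+c)$ for every $c\geq0$. For instance, $c=0$ gives
\[
\tr\rho_{AB}^{-1}+\tr\rho_{AC}^{-1}+\tr\rho_{AD}^{-1}\geq60.
\]

\subsection*{Preliminaries and notation}

Logarithms are natural. A state is a positive semidefinite operator of trace one. We write $S$ for the von Neumann entropy and $H$ for the Shannon entropy. We use three standard facts.
\begin{enumerate}
\item[(F1)] The conditional entropy $S_{XY}-S_X$ is a concave function of the state \cite{LR}.
\item[(F2)] We have $S(\frac12\rho+\frac12\rho')\leq\frac12S(\rho)+\frac12S(\rho')+\log2$, with equality exactly when $\rho$ and $\rho'$ have orthogonal supports \cite[Theorem 11.10]{NC}.
\item[(F3)] If $f$ is concave, then so is $\rho\mapsto\tr f(\rho)$.
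\end{enumerate}
The Pauli matrices are $\sigma_1,\sigma_2,\sigma_3$, and $\sigma_a^X$ denotes $\sigma_a$ acting on the qubit $X$. Real matrices carry the inner product $\langle X,Y\rangle=\tr(XY^t)$, with norm $|X|$. For a $3\times3$ matrix $X$, the cofactor matrix $\cof X$ is the gradient of $\det$ at $X$. By passing to singular values, one sees that
\begin{equation}\label{eq:sv}
|\det X|\leq\bigl(|X|^2/3\bigr)^{3/2}\qquad\text{and}\qquad|\cof X|\leq|X|^2/\sqrt3.
\end{equation}

\section{Triples of \texorpdfstring{$3\times3$}{3x3} matrices associated to three qubits}\label{sec:triples}

In this section, we develop the algebra behind both theorems. Let $J$ be the space of triples $T=(T_1,T_2,T_3)$ of real $3\times3$ matrices, with indices read modulo $3$ and with $\langle T,U\rangle=\sum_i\langle T_i,U_i\rangle$. The function we need to control is
\[
\Delta(T):=-\det T_1-\det T_2-\det T_3.
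\]

\subsection{Construction}\label{sec:construction}

For a real $3\times3$ matrix $X$, let $\tau(X)=\sum_{a,b}X_{ab}\,\sigma_a\otimes\sigma_b$. For $T\in J$, let
\[
\Gamma(T)=\sum_{a,b}\bigl((T_1)_{ab}\,\sigma_a^A\sigma_b^B+(T_2)_{ab}\,\sigma_a^B\sigma_b^C+(T_3)_{ab}\,\sigma_a^C\sigma_b^A\bigr).
\]
Then $\Gamma(T)$ is a traceless Hermitian operator on $\C^8$, and $\tr\Gamma(T)\Gamma(U)=8\langle T,U\rangle$.

The \emph{spin flip} $\Theta$ is complex conjugation followed by $(i\sigma_2)^{\otimes3}$. It is antiunitary, it satisfies $\Theta^2=-1$, and $\Theta\sigma_a^X\Theta^{-1}=-\sigma_a^X$. Hence the Hermitian operators commuting with $\Theta$ are those in $\R\oplus\Gamma(J)$. Moreover, every vector $v$ is orthogonal to $\Theta v$. It follows that a $\Theta$-stable subspace is an orthogonal sum of $\Theta$-stable planes (Kramers degeneracy).

Given a state $\rho$ of three qubits, put $\tilde\rho=\Theta\rho\,\Theta^{-1}$. Each marginal of $\tilde\rho$ has the same spectrum as the corresponding marginal of $\rho$. We have
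\[
\rho+\tilde\rho=\tfrac14(1+\Gamma(T)),
\]
where $T$ is the \emph{correlation triple} of $\rho$; for example, $(T_1)_{ab}=\tr(\rho\,\sigma_a^A\sigma_b^B)$. The marginals of $\frac12(\rho+\tilde\rho)$ on single qubits are maximally mixed. Its marginals on $AB$, $BC$, $CA$ are
\[
\omega_i=\tfrac14(1+\tau(T_i))\qquad(i=1,2,3).
\]

Splitting the eigenspaces of $\rho+\tilde\rho$ into $\Theta$-stable planes gives
\[
\rho+\tilde\rho=\sum_{k=1}^4p_kQ_k,\qquad p_1\geq p_2\geq p_3\geq p_4\geq0,\qquad\sum_kp_k=1,
\]
where the $Q_k$ are mutually orthogonal projections of rank two commuting with $\Theta$. Write $Q_k=\frac14(1+\Gamma(R_k))$ with $R_k\in J$. Since $\tr Q_kQ_l=2\delta_{kl}$, we obtain
\begin{equation}\label{eq:simplex}
\langle R_k,R_l\rangle=4\delta_{kl}-1,\qquad T=\sum_kp_kR_k,\qquad|T|^2=4\sum_kp_k^2-1.
\end{equation}
If $\rho$ is a marginal of a pure state of four qubits, then it has rank at most two, and so $p_3=p_4=0$.

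\subsection{The adjoint map}

Define the \emph{adjoint} $T^\sharp\in J$ of $T$ by $T_i^\sharp=\cof T_i-(T_{i+1}T_{i+2})^t$. For each $i$, we have
\begin{equation}\label{eq:euler}
\langle T_i,T_i^\sharp\rangle=3\det T_i-\tr(T_1T_2T_3).
\end{equation}

\begin{lemma}\label{lem:square}
We have $\tau(X)^2=|X|^2-2\tau(\cof X)$ and $\Gamma(T)^2=|T|^2-2\Gamma(T^\sharp)$.
\end{lemma}

\begin{proof}
Expand $\tau(X)^2$ using $\sigma_a\sigma_c=\delta_{ac}+i\sum_e\epsilon_{ace}\sigma_e$. The terms with one $\delta$ and one $\epsilon$ vanish, because $XX^t$ and $X^tX$ are symmetric. The first identity then follows from
\[
\sum_{a,b,c,d}\epsilon_{ace}\epsilon_{bdf}X_{ab}X_{cd}=2(\cof X)_{ef}.
\]
The anticommutator of the $AB$ and $BC$ parts of $\Gamma(T)$ is $2\sum_{a,d}(T_1T_2)_{ad}\,\sigma_a^A\sigma_d^C$. This is the $CA$ term with matrix $2(T_1T_2)^t$. Adding the three squares and the three anticommutators gives the second identity.
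\end{proof}

\subsection{The determinant bound}

\begin{thm}\label{thm:det}
Let $R_1,R_2$ be as in \S\ref{sec:construction}, let $0\leq s\leq1$, and let $T=\frac{1+s}2R_1+\frac{1-s}2R_2$. Then
\[
\Delta(T)\leq\frac{1+6s^2+2s^3}9.
\]
If $s=0$, then $T^\sharp=0$.
\end{thm}

\begin{proof}
Put $U=\frac12(R_1+R_2)$ and $W=\frac12(R_1-R_2)$, so that $T=U+sW$. By \eqref{eq:simplex}, we have $|U|^2=1$, $|W|^2=2$, and $\langle U,W\rangle=0$. Since $\Gamma(U)=2(Q_1+Q_2)-1$ and $\Gamma(W)=2(Q_1-Q_2)$, these two operators commute and satisfy
\[
\Gamma(U)^2=1,\qquad\Gamma(U)\Gamma(W)=\Gamma(W),\qquad\Gamma(W)^2=2+2\Gamma(U).
\]
Thus $\Gamma(T)^2=1+2s^2+2\Gamma(sW+s^2U)$, and Lemma~\ref{lem:square} yields
\begin{equation}\label{eq:sharp}
T^\sharp=-sW-s^2U=(1-s^2)U-T.
\end{equation}
This proves the last assertion, and it shows that $\langle T,T^\sharp\rangle=-3s^2$. Let $t=\tr(T_1T_2T_3)$. Summing \eqref{eq:euler} over $i$ gives
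\begin{equation}\label{eq:Dt}
\Delta(T)=s^2-t.
\end{equation}

We now bound $-t$ by using \eqref{eq:euler} for a single index. As $|U|^2=1$, there is an $i$ with $|U_i|\leq1/\sqrt3$. Let $u=\sqrt3\,|T_i|$. From $T=(1-s)U+sR_1$ and $|R_1|=\sqrt3$, we get
\[
u\leq(1-s)+3s=1+2s.
\]
By \eqref{eq:euler} and \eqref{eq:sharp},
\[
-t=-3\det T_i-|T_i|^2+(1-s^2)\langle T_i,U_i\rangle.
\]
Here $|\det T_i|\leq u^3/27$ by \eqref{eq:sv}, and $\langle T_i,U_i\rangle\leq u/3$. Therefore
\begin{align*}
-9t&\leq u^3-3u^2+3(1-s^2)u\\
&=(1-s)^2(1+2s)-(u-1+s)^2(1+2s-u)\\
&\leq1-3s^2+2s^3.
\end{align*}
Substituting this in \eqref{eq:Dt} finishes the proof.
\end{proof}

\subsection{Moments}

Let $T$ be the correlation triple of an arbitrary state $\rho$, and let $\lambda_1,\dots,\lambda_{12}$ be the eigenvalues of $\omega_1,\omega_2,\omega_3$ taken together. For a function $f$, we compare with $M_4$ by setting
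\[
E(f):=\sum_{j=1}^{12}f(\lambda_j)-3f(\tfrac12)-9f(\tfrac16).
\]
We also set $\varepsilon:=\sum_kp_k^2-\frac12$.

\begin{lemma}\label{lem:moments}
If $P(x)=\sum_{n=0}^3c_n(x-\frac14)^n$, then $E(P)=c_2\,\varepsilon+\frac38c_3\bigl(\Delta(T)-\frac19\bigr)$.
\end{lemma}

\begin{proof}
We have $\tr\tau(X)=0$, and Lemma~\ref{lem:square} gives $\tr\tau(X)^2=4|X|^2$ and $\tr\tau(X)^3=-24\det X$. By \eqref{eq:simplex}, the sums $\sum_j(\lambda_j-\frac14)^n$ for $n=1,2,3$ are therefore $0$, $\frac14+\varepsilon$, and $\frac38\Delta(T)$. For three copies of $(\frac12,\frac16,\frac16,\frac16)$ they are $0$, $\frac14$, and $\frac1{24}$.
\end{proof}

For pure states of four qubits we have $\varepsilon\geq0$, and the quadratic case of the lemma is the known bound on the average purity \cite{GW}.

\subsection{Recovering the state}

\begin{defn}
A state of three qubits is \emph{extremal} if $p=(\frac12,\frac12,0,0)$ and every $\lambda_j$ is $\frac12$ or $\frac16$.
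\end{defn}

\begin{prop}\label{prop:rigid}
If all four three-qubit marginals of a pure four-qubit state $\psi$ are extremal, then $\psi$ is of type $M_4$.
\end{prop}

\begin{proof}
For distinct qubits $X,Y$, let $T_{XY}$ be the matrix with entries $\langle\psi,\sigma_a^X\sigma_b^Y\psi\rangle$. The eigenvalues of $\tau=\tau(T_{XY})$ lie in $\{1,-\frac13\}$, so $\tau^2=\frac13+\frac23\tau$. By Lemma~\ref{lem:square}, we have $|T_{XY}|^2=\frac13$ and $\cof T_{XY}=-\frac13T_{XY}$. Multiplying the latter equation by $T_{XY}^t$ and taking traces gives $\det T_{XY}=-\frac1{27}$ and $T_{XY}^tT_{XY}=\frac19$. Hence $O_{XY}:=-3T_{XY}$ lies in $\mathrm{SO}(3)$, and $O_{YX}=O_{XY}^{-1}$.

By Theorem~\ref{thm:det}, the correlation triple of any three qubits $X,Y,Z$ has adjoint zero. This says that
\[
O_{XY}O_{YZ}O_{ZX}=1.
\]
A unitary on $Y$ multiplies $O_{XY}$ on the right by a rotation, and every rotation arises in this way. So we may assume that $O_{AB}=O_{AC}=O_{AD}=1$. The relations above then give $T_{XY}=-\frac13\cdot1$ for all six pairs. Consequently
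\[
\sum_a\bigl\|(\sigma_a^A+\sigma_a^B+\sigma_a^C+\sigma_a^D)\psi\bigr\|^2=12+2\sum_{\{X,Y\}}\tr T_{XY}=0.
\]
Thus $\psi$ is $\mathrm{SU}(2)$-invariant, say $\psi=yM_4+z\Mbar_4$.

The operator exchanging $X$ and $Y$ is $\frac12(1+\sum_a\sigma_a^X\sigma_a^Y)$, so it has expectation zero in $\psi$. Exchanging $A$ with $B$ sends $M_4$ to $\Mbar_4$, and exchanging $A$ with $C$ sends $M_4$ to $\zeta^2\Mbar_4$. It follows that $\operatorname{Re}(y\bar z)=\operatorname{Re}(\zeta^2y\bar z)=0$, and so $yz=0$.
\end{proof}

\section{Inequalities for states of arbitrary rank}\label{sec:entropy}

In this section, we prove Theorem~\ref{thm:main}. We deduce it from the following statement, which involves only the correlation triple.

\begin{thm}\label{thm:even}
For every state of three qubits, the quantity
\[
\Phi:=H(p)-\log2+\tfrac32\log12-\sum_{i=1}^3S(\omega_i)
\]
is nonnegative. If $\Phi=0$, then the state is extremal.
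\end{thm}

\subsection{Two estimates}

We will use the constants
\begin{align*}
\alpha&=6\log3-\tfrac92=2.09167\ldots,&\beta&=18(\log3-1)=1.77502\ldots,\\
\kappa&=\tfrac32\log3=1.64791\ldots,&\delta&=3\log2-\tfrac{15}8\log3=0.01954\ldots.
\end{align*}
Note that $\Phi=H(p)-\log2-E(-x\log x)$. Lemma~\ref{lem:cubic} bounds $-x\log x$ above by a cubic that agrees with it at $\frac16$ and $\frac12$. Together with Lemma~\ref{lem:moments}, this gives
\begin{equation}\label{eq:est3}
\Phi\geq H(p)-\log2+\alpha\varepsilon-\tfrac38\beta\bigl(\Delta(T)-\tfrac19\bigr).
\end{equation}
The inequality is strict unless every $\lambda_j$ is $\frac12$ or $\frac16$.

Next, Lemma~\ref{lem:quad} applied to each $\omega_i$ gives $\sum_iS(\omega_i)\leq3\log4-\kappa(\frac14+\varepsilon)$. Equivalently,
\begin{equation}\label{eq:est2}
\Phi\geq H(p)-\log2+\kappa\varepsilon-\delta.
\end{equation}
We use \eqref{eq:est3} when $p$ is near $(\frac12,\frac12,0,0)$, and \eqref{eq:est2} otherwise.

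\subsection{The inequality for correlation triples}

\begin{proof}[Proof of Theorem \ref{thm:even}]
Let $\eta=p_3+p_4$ and $s=(p_1-p_2)/(p_1+p_2)$.

\medskip
\noindent\emph{Case 1: $\eta>\frac1{64}$.}
Let $\gamma(x)=-\log(2x)+\kappa(x-\frac12)$, and let $g(x)=x\gamma(x)$, with $g(0)=0$. Then \eqref{eq:est2} reads
\[
\Phi\geq\sum_kg(p_k)-\delta.
\]
The minimum of the convex function $\gamma$ is $\gamma(1/\kappa)=1-\frac\kappa2+\log\frac\kappa2>-0.018$. Hence $g(p_1)+g(p_2)\geq-0.018$.

Both $p_3$ and $p_4$ are at most $m:=\min(\eta,\frac13)$, and $\gamma$ is positive and decreasing on $(0,\frac13]$. Thus $g(p_3)+g(p_4)\geq\eta\gamma(m)\geq g(m)$. Since $g''(x)=2\kappa-1/x$, the function $g$ is concave on $(0,\frac1{2\kappa}]$. On $[\frac1{2\kappa},\frac13]$ it is convex, and it is decreasing there because $g'(\frac13)<0$. So
\[
g(m)\geq\min\bigl(g(\tfrac1{64}),g(\tfrac13)\bigr)=\min(0.0416\ldots,\,0.0436\ldots).
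\]
We conclude that $\Phi>0.04-0.018-\delta>0$.

\medskip
In the two remaining cases $\eta\leq\frac1{64}$. Put
\[
d(s):=\log2-H\bigl(\tfrac{1+s}2,\tfrac{1-s}2\bigr)=\sum_{n\geq1}\frac{s^{2n}}{2n(2n-1)}.
\]
The chain rule gives $H(p)\geq H(\eta,1-\eta)+(1-\eta)(\log2-d(s))$. Also $H(\eta,1-\eta)\geq-\eta\log\eta+\eta(1-\eta)$, and $\log32+\frac{63}{64}>4.4$. Finally, $\sum_kp_k^2\geq\frac12(1-\eta)^2(1+s^2)$. These facts give
\begin{equation}\label{eq:small}
H(p)-\log2\geq4.4\,\eta-d(s)\qquad\text{and}\qquad\varepsilon\geq\tfrac12s^2-(1+s^2)\eta.
\end{equation}

\medskip
\noindent\emph{Case 2: $\eta\leq\frac1{64}$ and $s>\frac25$.}
The series shows that $d(s)\leq s^2d(1)=s^2\log2$. By \eqref{eq:est2} and \eqref{eq:small},
\[
\Phi\geq(4.4-2\kappa)\eta+\bigl(\tfrac\kappa2-\log2\bigr)s^2-\delta>0.13\cdot0.16-\delta>0.
\]

\medskip
\noindent\emph{Case 3: $\eta\leq\frac1{64}$ and $s\leq\frac25$.}
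Let $T'=\frac{1+s}2R_1+\frac{1-s}2R_2$, so that
\[
T-T'=p_3(R_3-T')+p_4(R_4-T').
\]
Since $|R_k-R_l|^2=8$ for $k\neq l$, we have $|T-T'|\leq\sqrt8\,\eta<0.05$. Also $|T'|=\sqrt{1+2s^2}<1.15$. So every point $X$ of the segment from $T'$ to $T$ has $|X|^2<\frac32$. By \eqref{eq:sv}, the gradient of $\Delta$ at $X$ has norm at most $|X|^2/\sqrt3<\sqrt3/2$. Applying Theorem~\ref{thm:det} to $T'$, we find
\[
\Delta(T)-\tfrac19\leq\frac{6s^2+2s^3}9+\sqrt6\,\eta\leq\tfrac{34}{45}s^2+\tfrac52\eta.
\]
In this range, $d(s)\leq\frac12s^2+\frac{s^4}{12(1-s^2)}\leq0.516\,s^2$. Hence \eqref{eq:est3} and \eqref{eq:small} give
\begin{align*}
\Phi&\geq\bigl(\tfrac12\alpha-\tfrac{17}{60}\beta-0.516\bigr)s^2+\bigl(4.4-1.16\,\alpha-\tfrac{15}{16}\beta\bigr)\eta\\
&\geq0.02\,s^2+0.3\,\eta.
\end{align*}

Thus $\Phi\geq0$ in all cases. If $\Phi=0$, then we are in Case~3 with $s=\eta=0$, and \eqref{eq:est3} is an equality. The state is then extremal.
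\end{proof}

\subsection{The inequality for states}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write
\[
I_3(\rho)=S(\rho)-(S_{AB}-S_A)-(S_{BC}-S_B)-(S_{CA}-S_C).
\]
Each of the three conditional entropies takes the same value on $\rho$ and on $\tilde\rho$. By (F1), it is at most its value on $\frac12(\rho+\tilde\rho)$, which is $S(\omega_i)-\log2$ for the corresponding $i$.

The state $\frac12(\rho+\tilde\rho)$ has eigenvalues $p_k/2$, each taken twice, so its entropy is $H(p)+\log2$. By (F2), it follows that $S(\rho)\geq H(p)$. Altogether,
\[
I_3(\rho)\geq H(p)+3\log2-\sum_iS(\omega_i)=\log2-\tfrac32\log3+\Phi.
\]
Theorem~\ref{thm:even} now gives the desired inequality.

Suppose that equality holds. Then $\rho$ is extremal, so $\rho+\tilde\rho$ has rank four. By (F2), the supports of $\rho$ and $\tilde\rho$ are orthogonal. Hence $\rho$ has rank two, and it is a marginal of a pure state $\psi$ of four qubits $A,B,C,D$. Complementary marginals of $\psi$ have equal entropy, so
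\[
I_3(\rho)=S_A+S_B+S_C+S_D-S_{AB}-S_{AC}-S_{AD},
\]
and the right side is symmetric in the four qubits. Therefore all four three-qubit marginals of $\psi$ attain equality, and all four are extremal. By Proposition~\ref{prop:rigid}, the state $\psi$ is of type $M_4$.

Conversely, a state of type $M_4$ gives $I_3=4\log2-\frac32\log12=\log2-\frac32\log3$.
\end{proof}

\section{Inequalities for states of rank at most two}\label{sec:rank2}

In this section, we prove Theorem~\ref{thm:universal}. Let $\rho$ be a three-qubit marginal of a pure state of four qubits. Then $p=(\frac{1+s}2,\frac{1-s}2,0,0)$ for some $s\in[0,1]$, and $\varepsilon=s^2/2$. We begin with the functions that occur under the integral in \eqref{eq:opconc}.

\begin{prop}\label{prop:resolvent}
For every $c\geq0$, we have $E\bigl(\frac1{x+c}\bigr)\geq0$. If equality holds, then $\rho$ is extremal.
\end{prop}

\begin{proof}
We may assume that every $\lambda_j+c$ is positive, since otherwise the left side is $+\infty$. Let $w(x)=(x-\frac16)(x-\frac12)$. Polynomial division gives
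\[
\frac{w(x)^2}{x+c}=\frac{w(-c)^2}{x+c}+\bigl(x-\tfrac14\bigr)^3-\bigl(\tfrac7{12}+c\bigr)\bigl(x-\tfrac14\bigr)^2+\ell(x),
\]
where $\ell$ has degree at most one. Apply $E$, and use Lemma~\ref{lem:moments} and Theorem~\ref{thm:det}. We obtain
\begin{equation}\label{eq:res}
w(-c)^2\,E\Bigl(\frac1{x+c}\Bigr)\geq\sum_j\frac{w(\lambda_j)^2}{\lambda_j+c}+\Bigl(\frac7{12}+c\Bigr)\frac{s^2}2-\frac{3s^2+s^3}{12}.
\end{equation}
Lemma~\ref{lem:moments} also gives $\sum_jw(\lambda_j)=E(w)=s^2/2$, while $\sum_j(\lambda_j+c)=3+12c$. By the Cauchy--Schwarz inequality,
\[
\sum_j\frac{w(\lambda_j)^2}{\lambda_j+c}\geq\frac{s^4}{12(1+4c)}\geq\frac{s^4}{12}-\frac{cs^2}2.
\]
The right side of \eqref{eq:res} is therefore at least
\[
\frac{s^2(1-2s+2s^2)}{24}\geq\frac{s^2}{48}.
\]
This proves the inequality. Equality forces $s=0$, and then \eqref{eq:res} forces $w(\lambda_j)=0$ for every $j$.
\end{proof}

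\begin{proof}[Proof of Theorem \ref{thm:universal}]
Choose any three of the four qubits. The three pairs among them represent the three divisions of $ABCD$ into two pairs, and complementary pairs have the same spectrum. By (F3), averaging with the spin flip cannot decrease $\tr f$ on any pair. So the left side in the theorem is at most $\sum_i\tr f(\omega_i)$, and it suffices to show that $E(f)\leq0$.

The function $(x-1)^2/(x+c)$ differs from $(1+c)^2/(x+c)$ by a polynomial of degree one. By \eqref{eq:opconc}, Lemma~\ref{lem:moments}, and Proposition~\ref{prop:resolvent},
\[
E(f)=-\tfrac12a_2s^2-\int_{[0,\infty)}(1+c)^2\,E\Bigl(\frac1{x+c}\Bigr)\,d\mu(c)\leq0.
\]
If $f$ is not a polynomial of degree at most two, then $\mu\neq0$. In that case, equality in the theorem forces equality in Proposition~\ref{prop:resolvent} for some $c$, so the chosen marginal is extremal. Since the three qubits were arbitrary, Proposition~\ref{prop:rigid} applies. The converse follows from the spectra of the marginals of $M_4$.
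\end{proof}

\section{Connections with the exceptional group \texorpdfstring{$E_6$}{E6}}\label{sec:E6}

In this section, we identify the classical structure behind Section~\ref{sec:triples}. Nothing here is needed for the proofs.

The map $T\mapsto T^\sharp$ is the gradient of
\[
N(T)=\det T_1+\det T_2+\det T_3-\tr(T_1T_2T_3).
\]
This is the Cartan cubic, whose stabilizer is the split real group of type $E_6$. It is also the norm of the split Albert algebra in the first construction of Tits (see \cite{McC}). Lemma~\ref{lem:square} shows that $N(T)=-\frac1{48}\tr\Gamma(T)^3$. Since $\Theta$ is a quaternionic structure on $\C^8$, the map $\Gamma$ identifies $J$ with the traceless Hermitian $4\times4$ matrices over the quaternions. This is the familiar model of the $27$-dimensional representation of the maximal compact subgroup $\mathrm{Sp}(4)/\{\pm1\}$.

In these terms, $p$ records the orbit of $T$ under the compact group. It determines $N(T)$, but not the individual terms of $N$. When $p=(\frac12,\frac12,0,0)$, the element $T$ has rank one, meaning that $T^\sharp=0$, and \eqref{eq:euler} forces its three determinants to agree. Each of them is then bounded in terms of the smallest of the three matrices. Theorem~\ref{thm:det} carries this argument over to every $p$ with $p_3=p_4=0$.

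\appendix
\section{Two bounds for the Shannon entropy}\label{app}

The constants $\alpha$, $\beta$, $\kappa$ are those of Section~\ref{sec:entropy}.

\begin{lemma}\label{lem:cubic}
There is a polynomial $P(x)=c_0+c_1(x-\frac14)-\alpha(x-\frac14)^2+\beta(x-\frac14)^3$ such that $-x\log x\leq P(x)$ on $[0,1]$, with equality exactly at $\frac16$ and $\frac12$.
\end{lemma}

\begin{proof}
Let $\varphi(x)=-x\log x$, and let $P$ be the cubic agreeing with $\varphi$ to first order at $a=\frac16$ and $b=\frac12$. The remainder formula for Hermite interpolation gives
\[
\varphi(x)-P(x)=\tfrac1{24}\varphi^{(4)}(\xi)(x-a)^2(x-b)^2
\]
for some $\xi>0$. This holds also at $x=0$, since Rolle's theorem needs only continuity at an endpoint. As $\varphi^{(4)}(\xi)=-2/\xi^3<0$, the inequality and its equality cases follow.

The leading coefficient of $P$ is
\[
\frac1{(b-a)^2}\Bigl(\varphi'(a)+\varphi'(b)-2\,\frac{\varphi(b)-\varphi(a)}{b-a}\Bigr)=18(\log3-1)=\beta.
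\]
If $c_2$ is the coefficient of $(x-\frac14)^2$, then $-\log3=P'(b)-P'(a)=\frac23c_2+\frac16\beta$. Hence $c_2=-\alpha$.
\end{proof}

The next lemma combines two classical estimates. One is from the usual proof of Pinsker's inequality, and the other is due to Hoeffding \cite{Hoef}.

\begin{lemma}\label{lem:quad}
Every probability vector $x=(x_1,\dots,x_4)$ satisfies $H(x)\leq\log4-\kappa\sum_k(x_k-\frac14)^2$.
\end{lemma}

\begin{proof}
By continuity, we may assume that all entries are positive. Let $y=x_1$ be the largest entry, and let $b=(1-y)/3$. Then
\begin{align*}
\log4-H(x)&=y\log(4y)+(1-y)\log(4b)+\sum_{k\geq2}\Bigl(x_k\log\frac{x_k}b-x_k+b\Bigr),\\
\sum_k(x_k-\tfrac14)^2&=\tfrac43(y-\tfrac14)^2+\sum_{k\geq2}(x_k-b)^2.
\end{align*}

For $t>0$, the function $(2t+4)(t\log t-t+1)-3(t-1)^2$ vanishes with its derivative at $t=1$. Its second derivative is $4(\log t+1/t-1)\geq0$, so the function is nonnegative. For $k\geq2$, we have $x_k+2b\leq\min(y,1-y)+\frac23(1-y)\leq\frac56$. Taking $t=x_k/b$ gives
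\[
x_k\log\frac{x_k}b-x_k+b\geq\frac{3(x_k-b)^2}{2(x_k+2b)}\geq\tfrac95(x_k-b)^2\geq\kappa(x_k-b)^2.
\]

It remains to show that
\[
F(y):=y\log(4y)+(1-y)\log\frac{4(1-y)}3-2(\log3)(y-\tfrac14)^2
\]
is nonnegative on $(0,1)$. We have $F'(y)=\log\frac y{1-y}-2(\log3)(2y-1)$, so $F$ is symmetric about $\frac12$. On $(0,\frac12]$, the function $F'$ is strictly concave and vanishes at $\frac14$ and $\frac12$. It is therefore negative on $(0,\frac14)$ and positive on $(\frac14,\frac12)$. Hence $F\geq F(\frac14)=0$.
\end{proof}

\end{document}
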